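\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\pf}{1/p^\infty}
\numberwithin{equation}{section}

\begin{document}

\title[Zariski closed subsets of perfectoid spaces]{Zariski closed subsets of perfectoid spaces: Locality and counterexamples.}
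\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that being Zariski closed in an affinoid perfectoid space is a local condition on the Berkovich spectrum, and that it is not a local condition on the adic spectrum, already for the two-dimensional ball. This lets us answer two questions of Hansen and Johansson, and show that two affinoid perfectoid open subsets of a separated perfectoid space always have affinoid perfectoid intersection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
If a subset of an affine scheme $\Spec A$ is cut out by equations on each member of an open cover, then it is cut out by an ideal of $A$. The same principle, applied to the diagonal, shows that two affine open subsets of a separated scheme meet in an affine open subset. Both facts carry over to rigid geometry, where they rest on Kiehl's theorem on coherent sheaves, see \cite[\S\S 9.4--9.6]{BGR}.

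\begin{theorem}\label{classical}
A closed analytic subset of an affinoid rigid space is the zero locus of global functions. In a separated rigid space, the intersection of two affinoid open subsets is affinoid.
\end{theorem}

We study these two statements for perfectoid spaces. Fix a prime $p$.

\begin{definition}
A subset of an affinoid perfectoid space $\Spa(R,R^+)$ is \textit{Zariski closed} if it is the common zero locus of a set of elements of $R$. A subset $Z$ of a perfectoid space is \textit{locally Zariski closed} if the space is covered by affinoid perfectoid open subsets $U$ such that $Z\cap U$ is Zariski closed in $U$.
\end{definition}

Zariski closed subsets were introduced by Scholze in \cite[\S II.2]{Sch15} to treat the boundary of perfectoid Shimura varieties. Each of them is canonically an affinoid perfectoid space, and by a theorem of Bhatt and Scholze its ring of functions is a quotient of $R$. By gluing, a locally Zariski closed subset is a perfectoid space. Hansen and Johansson globalized the notion as follows \cite[\S 5]{HJ}.

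\begin{definition}
A map of perfectoid spaces $Z\to Y$ is a \textit{Zariski-closed embedding} if, for every affinoid perfectoid open $W\subseteq Y$, the map $Z\times_YW\to W$ is the inclusion of a Zariski closed subset. A perfectoid space $Y$ over a base $B$ is \textit{analytically separated} if its diagonal $Y\to Y\times_BY$ is a Zariski-closed embedding.
\end{definition}

Analytic separatedness guarantees that intersections of affinoid perfectoid open subsets are affinoid perfectoid, and they verify it for inverse limits of open subsets of projective varieties. They leave open two basic points about the definition.

\begin{question}[{\cite[\S 5]{HJ}}]\label{mainquestion}
Can one check on a single affinoid cover that a map is a Zariski-closed embedding? Are Zariski-closed embeddings stable under base change?
\end{question}

The closest positive result is due to Fargues and Scholze \cite[Proposition IV.4.19]{FS}, see also \cite{Rud}. They prove locality for maps between spaces that are smooth over a common sousperfectoid base, where the ideal sheaf is pseudocoherent. The ideal of a Zariski closed subset of a perfectoid space is rarely finitely generated, and an example of Gabber shows that Kiehl's theorem fails for general quasi-coherent sheaves \cite[\S 2.1]{Con}.

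We show that both parts of Question \ref{mainquestion} have a negative answer. Let $K$ be any perfectoid field, with valuation ring $O_K$ and pseudouniformizer $\varpi$, and let
\[\bbB^n_K=\Spa\big(K\langle x_1^{\pf},\dots,x_n^{\pf}\rangle,\,O_K\langle x_1^{\pf},\dots,x_n^{\pf}\rangle\big).\]

\begin{theorem}\label{notlocal}\leavevmode
\begin{enumerate}
\item For $n\geq2$ there is a subset $Z\subsetneq\bbB^n_K$ whose intersections with $\{|x_1|\leq|\varpi|\}$ and with $\{|x_1|\geq|\varpi|\}$ are Zariski closed in these two affinoids, and such that no nonzero function on $\bbB^n_K$ vanishes on $Z$. In particular, $Z$ is locally Zariski closed and is \textbf{not} Zariski closed.
\item For $n\geq4$ there is a locally Zariski closed subset of $\bbB^n_K$ which is \textbf{not} affinoid perfectoid.
\item There is a Zariski-closed embedding of quasicompact separated perfectoid spaces over $K$ whose base change to $\bbB^2_K$, along a suitable map, is \textbf{not} a Zariski-closed embedding.
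\end{enumerate}
\end{theorem}

\begin{example}\label{explicit}
Suppose that $K$ has characteristic $p$ and that $n=2$. Put $T=x_1/\varpi$. One may take for $Z$ the closure in $\bbB^2_K$ of the graph
\[x_2=\sum_{k\geq0}\varpi^{p^k}T^{p^{k^2}},\qquad |T|\leq1.\]
\end{example}

On the positive side, the bound $n\geq 2$ is optimal.

\begin{proposition}\label{dimone}
Every locally Zariski closed subset of $\bbB^1_K$ is Zariski closed.
\end{proposition}

In general, locality holds as soon as the members of the cover overlap enough. Call an open cover of $X$ \textit{wide} if the closure of each point of $X$ lies in a single member of the cover. For example, the pullback of an open cover of the Berkovich spectrum is wide.

\begin{theorem}\label{widelocal}
Let $X$ be any affinoid perfectoid space and let $Z\subseteq X$. Suppose that there is a wide open cover $\{U_i\}$ of $X$ such that each $Z\cap U_i$ is the common zero locus of a subset of $\calO(U_i)$. Then $Z$ is Zariski closed.
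\end{theorem}

There is no finiteness hypothesis on $X$ or on the number of equations. This is enough to recover the second half of Theorem \ref{classical} in full.

\begin{theorem}\label{separated}
Let $B$ be an affinoid perfectoid space and let $Y$ be a perfectoid space separated over $B$.
\begin{enumerate}
\item $Y$ is analytically separated.
\item Let $U$ be affinoid perfectoid, let $\varphi:U\to Y$ be any map, and let $V\subseteq Y$ be an affinoid perfectoid open subset. Then $\varphi^{-1}(V)$ is affinoid perfectoid, and $\calO(U)\hot_{\calO(B)}\calO(V)\to\calO(\varphi^{-1}(V))$ is surjective.
\end{enumerate}
In particular, the intersection of two affinoid perfectoid open subsets of $Y$ is affinoid perfectoid.
\end{theorem}

\begin{remark}
In Theorem \ref{separated}(2) it matters that $V$ is open in $Y$. A fiber product of two affinoid perfectoid spaces over a separated perfectoid space need not be affinoid perfectoid, see Proposition \ref{basechange}. We do not know whether the bound $n\geq4$ in Theorem \ref{notlocal}(2) is optimal.
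\end{remark}

Here is an outline of the proofs. After tilting we are in characteristic $p$. As in the theorems of Tate and Kiehl, Theorem \ref{widelocal} is reduced to covers with two members, in our case $\{|f|\leq1\}$ and $\{|f|\geq|\pi|\}$ with $|\pi|<1$. We expand a cocycle first in powers of $f$ and then in powers of $\pi/f$. This gains a power of $\pi$, and the gain takes the place of finite generation. Theorem \ref{separated} follows because the diagonal is a retract of an open neighborhood, and so has equations on the whole neighborhood. A complex analytic counterpart of Theorem \ref{widelocal}, which we do not use, is Col\c{t}oiu's theorem that closed locally complete pluripolar subsets of Stein spaces are complete pluripolar \cite{Col}.

The set in Example \ref{explicit} is visibly Zariski closed where $|T|\leq1$. Where $|T|\geq1$, we isolate the terms of the lacunary series one at a time and take $p$-power roots of them. This gives bounded approximate lifts of all monomials, and hence a surjection of Banach algebras. That technique is due to Gleason \cite[\S 4]{Gle}, who used it to map perfectoid Tate algebras onto transcendental field extensions. Zariski density is proved by a multiplicity estimate, which bounds how small a function on the whole ball can be along the graph. The other two counterexamples are built from this one.

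\section{Preparations}
\subsection{Zariski closed subsets and reduction to characteristic $p$}
We use the following result, see \cite[Lemma II.2.2]{Sch15}, \cite[Theorem 7.4, Remark 7.5]{BS}, \cite[Theorem 5.8]{Sch17} and \cite[Proposition II.0.2]{FS}.

\begin{theorem}\label{BStheorem}
Let $X=\Spa(R,R^+)$ be affinoid perfectoid.
\begin{enumerate}
\item Let $Z\subseteq X$ be Zariski closed and let $I\subseteq R$ be the ideal of all functions vanishing on $Z$. Then $R/I$ is perfectoid. If $(R/I)^+$ denotes the integral closure of the image of $R^+$, the map $\Spa(R/I,(R/I)^+)\to X$ is a homeomorphism onto $Z$, and every map from a perfectoid space to $X$ with image in $Z$ factors uniquely through it.
\item A subset of $|X|=|X^\flat|$ is Zariski closed in $X$ if and only if it is Zariski closed in the tilt $X^\flat$.
\end{enumerate}
\end{theorem}

We call $I$ \textit{the ideal of $Z$}. The universal property allows one to glue, so a locally Zariski closed subset is a perfectoid space with the same universal property.

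Tilting preserves topological spaces, rational subsets, affinoid perfectoid spaces and fiber products \cite[\S 6]{Sch12}, \cite[\S 3]{Sch17}. By Theorem \ref{BStheorem}(2), it is therefore enough to prove Theorem \ref{notlocal} and Proposition \ref{dimone} for $K^\flat$. Note that the density statement in Theorem \ref{notlocal}(1) only says that no proper Zariski closed subset contains $Z$. \emph{From now on $K$ has characteristic $p$.} Every affinoid perfectoid space of characteristic $p$ lives over such a field, namely $\bbF_p(\!(\varpi^{\pf})\!)$ for a pseudouniformizer $\varpi$.

We recall some standard facts. A complete Tate ring of characteristic $p$ is perfectoid if and only if it is perfect \cite[Proposition 3.5]{Sch17}. Each point of a perfectoid space has a unique generalization of rank one, and a function vanishes at the point if and only if it vanishes at that generalization. Hence zero loci are closed and stable under generalization. A function on a perfectoid space that vanishes at every point is zero. If $U$ is affinoid perfectoid over $K$, we normalize its rank one points to extend the absolute value of $K$, and we give $\calO(U)$ the norm $\|f\|=\sup_x|f(x)|$, where $x$ runs over these points. This norm is power-multiplicative, it defines the topology, and restriction does not increase it.

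\subsection{Ideals of Zariski closed subsets}
We will prove surjectivity by the usual successive approximation.

\begin{lemma}\label{approx}
Let $u:E\to F$ be a continuous linear map of $K$-Banach spaces. Suppose that there is a constant $C$ such that for every $f\in F$ with $\|f\|\leq1$ there is $e\in E$ with $\|e\|\leq C$ and $\|f-u(e)\|\leq|\varpi|$. Then $u$ is surjective.
\end{lemma}
\begin{proof}
Given $f_0$ with $\|f_0\|\leq1$, write recursively $f_m=u(e_m)+\varpi f_{m+1}$ with $\|e_m\|\leq C$ and $\|f_{m+1}\|\leq1$. Then $f_0=u(\sum_m\varpi^me_m)$.
\end{proof}

In the next two lemmas $X=\Spa(R,R^+)$ is affinoid perfectoid over $K$. For a closed ideal $I\subseteq R$, we write $I\langle t\rangle$ for the set of elements of $R\langle t\rangle$ with coefficients in $I$.

\begin{lemma}\label{localize}
Let $Z\subseteq X$ be Zariski closed with ideal $I$, and let $g\in R$. Put either $V=\{|g|\leq1\}$ and $\ell=t-g$, or $V=\{|g|\geq1\}$ and $\ell=1-gt$. Let $I_V\subseteq\calO(V)$ be the ideal of $Z\cap V$. Then
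\[\calO(V)=R\langle t\rangle/\ell R\langle t\rangle\qquad\text{and}\qquad I_V=I\langle t\rangle/\ell I\langle t\rangle.\]
\end{lemma}
\begin{proof}
Let $A$ be one of the perfectoid rings $R$ and $S=R/I$. Each rank one point of $A$ defines a multiplicative Gauss seminorm on $A\langle t\rangle$, and $\ell$ has seminorm at least $1$ because one of its coefficients is $1$. Taking the supremum gives $\|\ell F\|\geq\|F\|$ for $F\in A\langle t\rangle$. So multiplication by $\ell$ is injective with closed image (compare \cite[Lemma 2.8.8]{KL}). It follows that $\calO(V)=R\langle t\rangle/(\ell)$ and $\calO_Z(Z\cap V)=S\langle t\rangle/(\ell)$. The kernel of the map between these rings is $I_V$. Now apply the snake lemma to multiplication by $\ell$ on the exact sequence $0\to I\langle t\rangle\to R\langle t\rangle\to S\langle t\rangle\to0$.
\end{proof}

\begin{lemma}\label{sum}
If $Z',Z''\subseteq X$ are Zariski closed with ideals $I',I''$, then the ideal of $Z'\cap Z''$ is $I'+I''$.
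\end{lemma}
\begin{proof}
Let $J$ be the closure of $I'+I''$. It is stable under $p$-th roots, so $R/J$ is perfectoid, and $J$ is the ideal of its zero locus $Z'\cap Z''$. Let $a\in J$ with $\|a\|\leq1$. Choose $b=a'+a''$ with $a'\in I'$, $a''\in I''$ and $\|a-b\|\leq|\varpi|$. Then $\|b\|\leq 1$, and for $\epsilon=p^{-m}$ we have
\[b=b^{1-\epsilon}(a')^{\epsilon}+b^{1-\epsilon}(a'')^{\epsilon}.\]
The two summands lie in $I'$ and $I''$, and they have norm at most $2$ when $m$ is large. By Lemma \ref{approx}, $I'\oplus I''\to J$ is surjective.
\end{proof}

\section{Results}
This section proves Theorem \ref{widelocal}, Theorem \ref{separated} and Proposition \ref{dimone}. The main case is that of a cover with two members.

\begin{proposition}\label{twosets}
Let $X=\Spa(R,R^+)$ be affinoid perfectoid over $K$, let $f\in R$, and let $\pi\in K$ with $0<|\pi|<1$. Put $U_1=\{|f|\leq1\}$ and $U_2=\{|f|\geq|\pi|\}$. If $Z\subseteq X$ is such that $Z\cap U_i$ is Zariski closed in $U_i$ for $i=1,2$, then $Z$ is Zariski closed in $X$.
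\end{proposition}
\begin{proof}
Let $U_{12}=U_1\cap U_2$, and let $I_1,I_2,I_{12}$ be the ideals of the intersections of $Z$ with $U_1,U_2,U_{12}$. The subset $U_{12}$ is defined by $|f|\leq1$ in $U_2$, and by $|f/\pi|\geq1$ in $U_1$. By Lemma \ref{localize} and the open mapping theorem, there is $C\geq1$ such that each $a\in I_{12}$ has two expansions
\begin{align}
a&=\sum_{m\geq0}b_mf^m, & b_m&\in I_2, & \|b_m\|&\leq C\|a\|,\label{exp2}\\
a&=\sum_{m\geq0}c_m(\pi/f)^m, & c_m&\in I_1, & \|c_m\|&\leq C\|a\|,\label{exp1}
\end{align}
whose coefficients tend to $0$.

We first show that the difference map $I_1\oplus I_2\to I_{12}$ is surjective. Fix $N$ with $C^2|\pi|^N\leq|\varpi|$, and let $a\in I_{12}$ with $\|a\|\leq1$. By \eqref{exp2} we may write $a=\sum_{m<N}b_mf^m+f^Na'$ with $a'\in I_{12}$ and $\|a'\|\leq C$. Expanding $a'$ as in \eqref{exp1} gives $c_m\in I_1$ with $\|c_m\|\leq C^2$ and
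\[a=\sum_{m<N}b_mf^m+\sum_{m<N}c_m\pi^mf^{N-m}+\pi^N\sum_{m\geq N}c_m(\pi/f)^{m-N}.\]
The first sum lies in $I_2$ and the second lies in $I_1$, with norms bounded independently of $a$. The last term has norm at most $C^2|\pi|^N\leq|\varpi|$ on $U_{12}$. So Lemma \ref{approx} applies. By the open mapping theorem there is $C'$ such that every $e\in I_{12}$ equals $e_1-e_2$ with $e_i\in I_i$ and $\|e_i\|\leq C'\|e\|$.

Let $x\in X\setminus Z$. We must find an element of $R$ that vanishes on $Z$ and not at $x$. We may assume that $x$ has rank one.

Suppose that $x\in U_1$. Pick $a_1\in I_1$ with $a_1(x)\neq0$. Truncating the expansion \eqref{exp2} of $a_1$, we find $a_2\in I_2$ with $C'\|a_1-a_2\|<|a_1(x)|$, the norm being taken on $U_{12}$. Write $a_1-a_2=e_1-e_2$ as above. Then $a_1-e_1\in I_1$ and $a_2-e_2\in I_2$ glue to an element of $R$. It vanishes on $Z$, and it does not vanish at $x$ since $|e_1(x)|<|a_1(x)|$.

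Suppose that $x\in U_2$. Pick $a_2\in I_2$ with $a_2(x)\neq0$. Truncating the expansion \eqref{exp1} of $a_2$, we find $M\geq0$ and $a_1\in I_1$ with $C'\|f^{-M}a_1-a_2\|<|a_2(x)|$. Write $f^{-M}a_1-a_2=e_1-e_2$ as above. Then $a_1-f^Me_1\in I_1$ and $f^M(a_2-e_2)\in I_2$ glue to an element of $R$. It vanishes on $Z$, and it does not vanish at $x$ since $f(x)\neq0$ and $|e_2(x)|<|a_2(x)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{widelocal}]
Call a rational subset $V\subseteq X$ \textit{bad} if $Z\cap V$ is not Zariski closed in $V$. A bad subset is nonempty, and a rational subset containing a bad one is bad. We only use the hypothesis through the fact that no $U_i$ contains a bad subset. This fact and the conclusion are unchanged by tilting, so we may assume that $X=\Spa(R,R^+)$ lives over $K$.

Suppose that $X$ is bad. By Zorn's lemma there is a maximal family $\calF$ of bad subsets that contains $X$ and is closed under finite intersections. Let $f\in R$ and $\pi\in K$ with $0<|\pi|<1$. We claim that
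\begin{equation}\label{dichotomy}
W_1=\{|f|\leq1\}\in\calF\qquad\text{or}\qquad W_2=\{|f|\geq|\pi|\}\in\calF.
\end{equation}
Otherwise, maximality gives $V_1,V_2\in\calF$ such that neither $V_1\cap W_1$ nor $V_2\cap W_2$ is bad. Put $V=V_1\cap V_2\in\calF$. Neither $V\cap W_1$ nor $V\cap W_2$ is bad, so $V$ is not bad by Proposition \ref{twosets}. This contradiction proves the claim.

The space $X$ is compact in the constructible topology, and rational subsets are closed for that topology. So the intersection $P$ of all members of $\calF$ is nonempty. It is stable under generalization, and hence contains a point $x$ of rank one. Suppose that $x'\in P$ is a different point of rank one. After possibly exchanging the two, there is $f\in R$ with $|f(x)|<|f(x')|$. Since $|K^\times|$ is dense in the positive reals, we may rescale $f$ and choose $\pi$ so that $|f(x)|<|\pi|<1<|f(x')|$. Then $x'\notin W_1$ and $x\notin W_2$, against \eqref{dichotomy}.

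Thus every point of $P$ generalizes to $x$, that is, $P\subseteq\overline{\{x\}}$. As the cover is wide, $P\subseteq U_i$ for some $i$. By compactness again, some member of $\calF$ lies in $U_i$. But $U_i$ contains no bad subset.
\end{proof}

Recall that a map of perfectoid spaces is separated if its diagonal is a closed immersion \cite[Definition 5.10]{Sch17}. Theorem \ref{separated} is a special case of the next statement.

\begin{theorem}\label{sections}
Every section $s:Y_0\to Y_1$ of a separated map of perfectoid spaces $\rho:Y_1\to Y_0$ is a Zariski-closed embedding.
\end{theorem}
\begin{proof}
Put $r=s\circ\rho$. The map $s$ is the base change of the diagonal of $\rho$ along $(\mathrm{id},r)$, so it has closed image. Let $W\subseteq Y_1$ be an affinoid perfectoid open subset, and put
\[Z=W\cap s(Y_0),\qquad N=W\cap r^{-1}(W).\]
Then $Z$ is closed in $W$, and $N$ is an open subset of $W$ containing $Z$.

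We claim that $Z$ is the common zero locus in $N$ of the functions $f-r^*f$, for $f\in\calO(W)$. They vanish on $Z$ because $r\circ s=s$. Conversely, suppose that they vanish at $y\in N$, and let $j:\Spa(L,L^+)\to N$ be the map from the completed residue field of $y$. The maps $j$ and $r\circ j$ to the affinoid $W$ agree on $\calO(W)$, so they are equal. Hence $y=r(y)\in Z$.

In particular $Z$ is stable under generalization. So the closure in $W$ of a point of $W\setminus Z$ lies in $W\setminus Z$, while the closure of a point of $Z$ lies in $Z\subseteq N$. The cover $\{N,W\setminus Z\}$ is therefore wide, and $Z$ is Zariski closed in $W$ by Theorem \ref{widelocal}.

Finally, let $\psi$ be a map from a perfectoid space to $W$ with image in $Z$. The functions $\psi^*(f-r^*f)$ vanish at every point, so they are zero, and $\psi=s\circ\rho\circ\psi$. Thus $\psi$ factors through $s^{-1}(W)$, uniquely since $s$ is a monomorphism. So $s^{-1}(W)\to W$ has the universal property of Theorem \ref{BStheorem}(1).
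\end{proof}

\begin{proof}[Proof of Theorem \ref{separated}]
The diagonal is a section of the separated projection $Y\times_BY\to Y$, which gives (1). For (2), regard $U$ as a space over $B$ through $\varphi$. The graph of $\varphi$ is a section of the separated projection $U\times_BY\to U$. The open subset $U\times_BV$ is affinoid perfectoid with ring of functions $\calO(U)\hot_{\calO(B)}\calO(V)$, and its preimage under the graph is $\varphi^{-1}(V)$. We conclude by Theorem \ref{sections} and Theorem \ref{BStheorem}(1).
\end{proof}

For the disc, no assumption on the cover is needed.

\begin{proof}[Proof of Proposition \ref{dimone}]
Let $Z\subseteq\bbB^1_K$ be locally Zariski closed. If all points of $Z$ have rank one, then they are closed points, because $Z$ is closed. In that case the given cover, together with the complement of $Z$, is wide, and Theorem \ref{widelocal} applies.

Suppose that $Z$ contains a point of higher rank. We show that $Z=\bbB^1_K$. The base change to a completed algebraic closure of $K$ is surjective, so we may assume that $K$ is algebraically closed. The space $\bbB^1_K$ has the same points and rational subsets as the rigid adic disc, whose points are described in \cite[Example 2.20]{Sch12}. A point of higher rank generalizes to a Type II point, so $Z$ contains a Type II point. These points are dense and $Z$ is closed. Hence it suffices to show that a Type II point lies in $Z$ if and only if the Gauss point does.

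Let $a\in O_K$ and let $r_0\in|K^\times|$ with $r_0<1$. Write $\xi_r$ for the point attached to the disc with center $a$ and radius $r$. Choose a finite cover by rational subsets $U_i$ in which $Z$ is Zariski closed. Each $U_i$ is a finite union of closed discs with finitely many open discs removed \cite[\S 9.7.2]{BGR}. So there are radii $r_0<r_1<\dots<r_m=1$ such that each open annulus $r_j<|x_1-a|<r_{j+1}$ lies in some $U_i$. This $U_i$ contains $\xi_r$ for all $r\in[r_j,r_{j+1}]$, since its rank one points are defined by closed conditions.

A function $f\in\calO(U_i)$ has an expansion $\sum_{q\in\bbZ[1/p]}c_q(x_1-a)^q$ on the open annulus, and $|f(\xi_r)|=\max_q|c_q|r^q$ for $r_j<r<r_{j+1}$. The function $r\mapsto|f(\xi_r)|$ is continuous on $[r_j,r_{j+1}]$. So it is identically zero there if all $c_q$ vanish, and it has no zero there otherwise. Consequently $\xi_{r_j}\in Z$ if and only if $\xi_{r_{j+1}}\in Z$. By induction, $\xi_{r_0}\in Z$ if and only if the Gauss point $\xi_1$ lies in $Z$.
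\end{proof}

\section{The Counterexamples}
It remains to prove Theorem \ref{notlocal}. We write $X=\bbB^2_K$ and use the coordinates $T=x_1/\varpi$ and $y=x_2$. Put
\[R=\calO(X)=K\langle(\varpi T)^{\pf},y^{\pf}\rangle,\qquad S=K\langle T^{\pf}\rangle,\qquad S'=K\langle T^{\pm\pf}\rangle.\]
Let $U_1=\{|T|\leq1\}$, $U_2=\{|T|\geq1\}$ and $U_{12}=U_1\cap U_2$. Finally, put
\[d_k=p^{k^2},\qquad h=\sum_{i\geq0}\varpi^{p^i}T^{d_i}\in S,\qquad h_k=\sum_{0\leq i<k}\varpi^{p^i}T^{d_i}.\]
Restriction to the graph of $h$, over the disc $|T|\leq1$ and over the circle $|T|=1$, defines continuous maps
\[\iota:R\to S,\qquad \phi:\calO(U_2)\to S',\qquad T\mapsto T,\quad y\mapsto h.\]
The construction rests on two facts: $\phi$ is surjective and $\iota$ is injective. For the first we use the method of \cite[\S 4]{Gle}.

\begin{lemma}\label{surjective}
The map $\phi$ is surjective.
\end{lemma}
\begin{proof}
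For $k\geq1$ let $g_k=T^{-d_{k-1}}(y-h_k)$. This is a polynomial in $T^{-1}$ and $y$ with coefficients in $O_K$, so $\|g_k\|\leq1$ on $U_2$. Its image satisfies
\[\big\|\phi(g_k)-\varpi^{p^k}T^{d_k-d_{k-1}}\big\|\leq|\varpi|^{p^{k+1}}.\]
Let $m_k=(d_k-d_{k-1})/p^k$, and note that $m_k\to\infty$. Taking $p^k$-th roots gives $\|\phi(g_k^{1/p^k})-\varpi T^{m_k}\|\leq|\varpi|^p$.

Given $q\in\bbZ[1/p]$, choose $k$ with $m_k\geq q$ and put $a_q=\varpi^{-1}T^{q-m_k}g_k^{1/p^k}$. Nonpositive powers of $T$ have norm at most $1$ on $U_2$, and all powers of $T$ have norm $1$ in $S'$. Therefore
\[\|a_q\|\leq|\varpi|^{-1},\qquad\|\phi(a_q)-T^q\|\leq|\varpi|^{p-1}\leq|\varpi|.\]
If $b=\sum_qb_qT^q\in S'$ has norm at most $1$, then $a=\sum_qb_qa_q$ converges, $\|a\|\leq|\varpi|^{-1}$, and $\|b-\phi(a)\|\leq|\varpi|$. We conclude by Lemma \ref{approx}.
\end{proof}

\begin{lemma}\label{injective}
The map $\iota$ is injective.
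\end{lemma}
\begin{proof}
Let $v$ be the additive valuation of $K$ with $v(\varpi)=1$, and let $\kappa$ be the residue field of $O_K$. Let $F\in R$ be nonzero with $\|F\|\leq1$. For $k\geq1$ define
\[F_k(T,w)=F\big(T,h_k+\varpi^{p^k}w\big)\in K\langle T^{\pf},w^{\pf}\rangle,\]
and let $\lambda_k\geq0$ be the least valuation of a coefficient of $F_k$. Translation of $y$ by $h_k$ is an automorphism of the ring $K\langle T^{\pf},y^{\pf}\rangle$, which contains $R$. Rescaling a variable multiplies each coefficient by a nonzero constant. So $F_k\neq0$ and $\lambda_k<\infty$. We claim that
\begin{equation}\label{growth}
\lambda_{k+1}\leq(1+p^{2-k})\lambda_k.
\end{equation}

Put $\tau=\varpi^{1/d_{k-1}}T$. The ring $O_K\langle\tau^{\pf},w^{\pf}\rangle$ is perfect and complete, and it contains $\varpi T$ and $h_k+\varpi^{p^k}w$. So it contains $F_k$. This means that the coefficient of $T^iw^j$ in $F_k$ has valuation at least $i/d_{k-1}$. Let $c$ be a coefficient of $F_k$ with $v(c)=\lambda_k$, and let $P\in\kappa[T^{\pf},w^{\pf}]$ be the reduction of $F_k/c$. Then $P\neq0$, and its monomials are those whose coefficient in $F_k$ has valuation $\lambda_k$. Hence
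\[\deg_TP\leq d_{k-1}\lambda_k.\]

Introduce the coordinate $u=w-T^{d_k}$, and let $\mu\in\bbZ[1/p]$ be the least exponent of $u$ occurring in $P(T,T^{d_k}+u)$. Then $(w-T^{d_k})^\mu$ divides $P$. The degree in $T$ is additive on products, so $\mu d_k\leq\deg_TP$, and
\[\mu\leq\frac{d_{k-1}}{d_k}\lambda_k=p^{1-2k}\lambda_k.\]
By the definition of $\mu$, some monomial $T^iu^\mu$ has a coefficient of valuation exactly $\lambda_k$ in $G(T,u)=F_k(T,T^{d_k}+u)$. Since $h_{k+1}=h_k+\varpi^{p^k}T^{d_k}$, we have
\[F_{k+1}(T,w)=G\big(T,\varpi^{p^{k+1}-p^k}w\big).\]
So the coefficient of $T^iw^\mu$ in $F_{k+1}$ has valuation $\lambda_k+\mu(p^{k+1}-p^k)$. This is at most $\lambda_k+p^{2-k}\lambda_k$, which proves \eqref{growth}.

The product $\prod_{k\geq1}(1+p^{2-k})$ converges. So the $\lambda_k$ are bounded, and the norms $\|F_k\|$ are bounded away from $0$. On the other hand, write $F(T,h+z)=\sum_{j\geq0}b_jz^j$, where $j$ runs over $\bbZ[1/p]$ and the $b_j\in S$ tend to $0$. Then $b_0=\iota(F)$. We obtain $F_k$ by substituting for $z$ the element $h_k-h+\varpi^{p^k}w$, whose norm is at most $|\varpi|^{p^k}$. Thus
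\[\|F_k-\iota(F)\|\leq\sup_{j>0}\|b_j\|\,|\varpi|^{jp^k}.\]
The right side tends to $0$ as $k\to\infty$, because only finitely many $\|b_j\|$ exceed any given positive number. It follows that $\iota(F)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notlocal}(1)]
Let $Z_1\subseteq U_1$ be the zero locus of $y-h$, and let $Z_2\subseteq U_2$ be the zero locus of $\ker\phi$. We check that they agree on $U_{12}$. The set $Z_1\cap U_{12}$ is the graph of $h$ over the circle, that is, the image of $\Spa(S',O_K\langle T^{\pm\pf}\rangle)$ under the map defined by $\phi$. So it is contained in $Z_2$.

Conversely, $\calO(U_2)/\ker\phi\cong S'$ as topological rings, by Lemma \ref{surjective} and the open mapping theorem. So each point of $Z_2$ comes from a continuous valuation of $S'$. If the point lies in $U_{12}$, this valuation is at most $1$ on $O_K$ and on $T^{\pm1}$, hence on $O_K\langle T^{\pm\pf}\rangle$. The point then lies in $Z_1$.

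Thus $Z=Z_1\cup Z_2$ satisfies $Z\cap U_i=Z_i$, which is Zariski closed in $U_i$. It does not contain the point $(T,y)=(0,1)$. A function in $R$ that vanishes on $Z$ lies in $\ker\iota$, so it is zero by Lemma \ref{injective}. This settles the case $n=2$. For $n>2$ take $Z\times\bbB^{n-2}_K$, expand a function in the variables $x_3,\dots,x_n$, and apply Lemma \ref{injective} to each coefficient.
\end{proof}

Every rank one point of $Z_2$ satisfies $|T|=1$, since $T^{\pm1}$ are power-bounded in $S'$. So $Z$ is the closure of $Z_1$, as stated in Example \ref{explicit}. We keep this $Z$ for the rest of the paper, and we note that
\begin{equation}\label{functionsonZ}
\calO(Z_1)=S\subseteq S'=\calO(Z_2)=\calO(Z_1\cap Z_2).
\end{equation}

The second counterexample is a cross, a shape familiar from Hartogs-type extension theorems. Products are taken over $K$.

\begin{proposition}\label{cross}
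The subset $E=(Z\times X)\cup(X\times Z)$ of $X\times X=\bbB^4_K$ is locally Zariski closed, and $H^1(E,\calO_E)\neq0$.
\end{proposition}
\begin{proof}
The sets $Z\times X$ and $X\times Z$ are Zariski closed in each $U_i\times U_j$, and so is their union. Let $W$ be a rational subset of some $U_i\times U_j$, let $A=\calO(W)$, and let $I',I''\subseteq A$ be the ideals of the two sets. The sequence
\[0\to A/(I'\cap I'')\to A/I'\oplus A/I''\to A/(I'+I'')\to0\]
is exact. By Lemma \ref{sum} we obtain an exact sequence of sheaves on $E$:
\[0\to\calO_E\to\calO_{Z\times X}\oplus\calO_{X\times Z}\to\calO_{Z\times Z}\to0.\]

Suppose that $H^1(E,\calO_E)=0$. Then every function on $Z\times Z$ is the sum of a function on $Z\times X$ and a function on $X\times Z$. By \eqref{functionsonZ}, every element of $S\hot S=\calO(Z_1\times Z_1)$ extends to $Z\times Z$. Restricting the two summands to $Z_1\times X$ and $X\times Z_1$, we see that
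\[\beta=(1\otimes\iota)+(\iota\otimes1):(S\hot R)\oplus(R\hot S)\longrightarrow S\hot S\]
is surjective. By the open mapping theorem, there is $C$ such that each element of norm at most $1$ has a preimage of norm at most $C$.

The map $\iota$ is not surjective. Otherwise it would be an isomorphism of topological rings by Lemma \ref{injective}, whereas $T$ is power-bounded in $S$ and not in $R$. Write $R^\circ$ and $S^\circ$ for the unit balls. For $m\geq1$ put $\Lambda_m=\iota(\varpi^{-m}R^\circ)+\varpi S^\circ$. By Lemma \ref{approx} there is $s_m\in S^\circ\setminus\Lambda_m$. The formula
\[N_m(s)=\inf\{|c|:c\in K^\times,\ s\in c\Lambda_m\}\]
defines an ultrametric norm on $S$. It is at most $1$ on $\Lambda_m$, and $N_m(s_m)\geq1$.

Let $L$ be a spherically complete valued field extension of $K$. Ingleton's theorem \cite{Ing} says that a bounded $K$-linear map to $L$, defined on a subspace of an ultrametric normed space, extends to the whole space with the same norm. So there is a $K$-linear map $\theta:S\to L$ with $\theta(s_m)=1$ and $|\theta|\leq N_m$. Then $|\theta|\leq|\varpi|^{-1}$ on $S^\circ$, and $|\theta\circ\iota|\leq|\varpi|^m$ on $R^\circ$. The map $\Theta:S\hot S\to L$ given by $s\otimes s'\mapsto\theta(s)\theta(s')$ is continuous. Evaluating on the orthonormal bases of monomials shows that $\Theta\circ\beta$ has norm at most $|\varpi|^{m-1}$. Hence
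\[1=|\Theta(s_m\otimes s_m)|\leq C|\varpi|^{m-1}.\]
This is false for large $m$.
\end{proof}

The structure sheaf of an affinoid perfectoid space has no higher cohomology \cite[Theorem 6.3]{Sch12}. So $E$ is not affinoid perfectoid, and the subsets $E\times\{0\}\subseteq\bbB^4_K\times\bbB^{n-4}_K$ prove Theorem \ref{notlocal}(2).

For the last part of Theorem \ref{notlocal}, we glue two copies of the ball along the subsets just constructed.

\begin{proposition}\label{basechange}
Let $(M,H)$ be one of the pairs $(\bbB^2_K,Z)$ and $(\bbB^4_K,E)$. There are a quasicompact separated perfectoid space $\widetilde M$ over $K$ and two maps $s_1,s_2:M\to\widetilde M$ such that $H$ is both the equalizer of $s_1,s_2$ and the fiber product $M\times_{s_1,\widetilde M,s_2}M$.
\end{proposition}
\begin{proof}
Let $U=\Spa(A,A^+)$ be a rational subset of $M$ in which $H\cap U$ is Zariski closed, with ideal $I$. Put
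\[D_U=\{(a,b)\in A\times A:a-b\in I\},\qquad D_U^+=D_U\cap(A^+\times A^+).\]
The ring $D_U$ is a perfect closed subalgebra of $A\times A$, so $\widetilde U=\Spa(D_U,D_U^+)$ is affinoid perfectoid. The diagonal inclusion $A\to D_U$ gives a map $\rho:\widetilde U\to U$, and the two projections give sections $s_1,s_2$ of $\rho$. A map to $U$ equalizes $s_1$ and $s_2$ if and only if it kills $I$, so the equalizer is $H\cap U$. An element $(a,b)$ is a root of $(t-a)(t-b)\in A[t]$. It follows that $D_U^+$ is the integral closure of $A^+$ in $D_U$.

Let $V\subseteq U$ be of the form $\{|g|\leq1\}$ or $\{|g|\geq1\}$. We claim that the natural map $\widetilde V\to\rho^{-1}(V)$ is an isomorphism. As a Banach $A$-module, $D_U=A\oplus I$. So Lemma \ref{localize} gives
\[\calO(\rho^{-1}(V))=D_U\langle t\rangle/\ell D_U\langle t\rangle=\calO(V)\oplus I_V=D_V.\]
The ring $\calO^+(\rho^{-1}(V))$ maps into $D_V^+$. It is integrally closed and contains $\calO^+(V)$, so it equals $D_V^+$. This proves the claim.

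Cover $M$ by the sets $U_i$ in the first case, and by the sets $U_i\times U_j$ in the second. An intersection of members of the cover is obtained from any of those members by imposing at most two conditions of the above form. The identifications in the claim are canonical, so the spaces $\widetilde U$ glue. We get a quasicompact perfectoid space $\rho:\widetilde M\to M$ with two sections $s_1,s_2$ whose equalizer is $H$. Locally on $M$, the map $\rho$ is a map of affinoid perfectoid spaces, so it is separated. Hence $\widetilde M$ is separated over $K$. Finally, if $s_1\circ a=s_2\circ b$, then composing with $\rho$ gives $a=b$. So the fiber product agrees with the equalizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notlocal}(3)]
Apply Proposition \ref{basechange} to $(\bbB^2_K,Z)$. The diagonal of $\widetilde M$ is a Zariski-closed embedding by Theorem \ref{separated}(1). Its base change along $(s_1,s_2):\bbB^2_K\to\widetilde M\times\widetilde M$ is the inclusion $Z\to\bbB^2_K$. This is not a Zariski-closed embedding, by Theorem \ref{notlocal}(1).
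\end{proof}

\end{document}
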